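\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cl}{\overline}
\newcommand{\eps}{\varepsilon}

\title[Weighted translates of shrinking curves]{Equidistribution of weighted
translates of shrinking smooth curves by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
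\subjclass[2020]{Primary 37A17, 22E46; Secondary 11J13}
\keywords{Homogeneous dynamics, expanding translates, nondegenerate curves}

\begin{document}

\begin{abstract}
Let $\SL(n+1,\R)$ act on a homogeneous space of finite volume. Shah and Yang
proved that the translates by $\diag(e^{nt},e^{-r_1(t)},\dots,e^{-r_n(t)})$ of
arcs of length $e^{-t}$ on a nondegenerate smooth horospherical curve become
equidistributed, provided the arcs shrink to a point outside a countable set. We
give a short proof of this theorem in its full generality, together with their
results on fixed arcs, on slowly shrinking arcs, and on the limit at an
exceptional point. The analysis of weights behind the original proof is replaced
by an induction on $n$. A $2\times2$ matrix identity turns arcs of critical
length in dimension $n$ into slowly shrinking arcs in dimension $n-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
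\tableofcontents

\section{Introduction}

\subsection{Expanding translates of a smooth curve}
Fix a lattice $\Lambda$ in a Lie group $L$, a point $x\in L/\Lambda$, and a Lie
group homomorphism from $G=\SL(n+1,\R)$ to $L$. If $W\subset G$ is generated by
unipotent one-parameter subgroups, then $\cl{Wx}$ is a homogeneous space of
finite volume \cite{R2}. We write $\mu_{\cl{Wx}}$ for its homogeneous
probability measure.

The parameter $t$ runs through an unbounded set $\cT\subset[0,\infty)$. Given
$r_1(t)\ge\dots\ge r_n(t)\ge0$ with sum $nt$, and a row vector $y\in\R^n$, put
\[
a_t=\diag(e^{nt},e^{-r_1(t)},\dots,e^{-r_n(t)}),\qquad
u(y)=\begin{pmatrix}1&y\\0&I_n\end{pmatrix}.
\]
We suppose that, for some $1\le n_0\le n$, we have $r_j(t)\to\infty$ for
$j\le n_0$ and $r_j(t)\to0$ for $j>n_0$. The relevant subgroup of $G$ is then
\[
G_{n_0}=\left\{\begin{pmatrix}C&*\\0&I_{n-n_0}\end{pmatrix}:
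C\in\SL(n_0+1,\R)\right\}.
\]
Fix an integer $k$ with
\begin{equation}\label{eq:k}
\sup_{t\in\cT}\,(nt+r_1(t)-kt)<\infty ;
\end{equation}
the choice $k=2n$ always works. A $C^k$ map $\phi:(0,1)\to\R^n$ is
\emph{$k$-nondegenerate} if $\phi'(s),\dots,\phi^{(k)}(s)$ span $\R^n$ for every
$s$. The base point may be perturbed by elements $g_i\in L$ such that
\begin{equation}\label{eq:g}
g_i\to e\quad\text{and}\quad\cl{G_{n_0}g_ix}\subset g_i\cl{G_{n_0}x}
\ \text{ for all } i.
\end{equation}
In all the statements below, $f\in C_c(L/\Lambda)$, the sequence
$t_i\to\infty$ lies in $\cT$, and $(g_i)$ satisfies \eqref{eq:g}.

\begin{theorem}[{\cite[Theorem 1.1]{SY22}}]\label{thm:fixed}
If $\phi$ is $C^k$ and $k$-nondegenerate, and $\sigma$ is an absolutely
continuous probability measure on $(0,1)$, then
\[
\lim_{i\to\infty}\int f(a_{t_i}u(\phi(s))g_ix)\,d\sigma(s)
=\int f\,d\mu_{\cl{G_{n_0}x}}.
\]
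\end{theorem}

For analytic curves this goes back to Shah \cite{S10}.

\subsection{The weighted Dirichlet theorem}
The motivation comes from questions of Davenport and Schmidt \cite{DS} and of
Kleinbock and Weiss \cite{KW}. Theorem~\ref{thm:fixed} implies that Minkowski's
weighted form of Dirichlet's theorem cannot be improved at almost any point of a
nondegenerate $C^{2n}$ curve; see \cite[\S1.2]{SY22}. The deduction, by Dani's
correspondence, is in \cite[\S2]{S10}, and we have nothing to add to it.

\subsection{Expanding translates of shrinking arcs}
Let $\nu$ be any absolutely continuous probability measure on $\R$. The
integrands below are defined on sets whose $\nu$-measure tends to $1$, and we
take them to be $0$ elsewhere. The central result concerns arcs of the critical
length $e^{-t}$.

\begin{theorem}[{\cite[Theorem 1.3]{SY22}}]\label{thm:countable}
If $\phi$ is $C^k$ and $k$-nondegenerate, there is a countable set
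$E_x\subset(0,1)$, depending only on $\phi$, $x$ and $n_0$, such that whenever
$s_i\to s\in(0,1)\setminus E_x$,
\[
\lim_{i\to\infty}\int f(a_{t_i}u(\phi(s_i+e^{-t_i}\eta))g_ix)\,d\nu(\eta)
=\int f\,d\mu_{\cl{G_{n_0}x}}.
\]
\end{theorem}

Following \cite{SY22}, call $\phi$ \emph{ordered regular} at $s$ if the matrix
with rows $\phi'(s),\dots,\phi^{(n)}(s)$ has nonzero leading principal minors.
By Gaussian elimination there is then a unique upper triangular unipotent matrix
$B$ such that
\begin{equation}\label{eq:B}
\bigl((\phi(s+h)-\phi(s))B^{-1}\bigr)_j=\kappa_jh^j+o(h^j),\qquad
\kappa_j\ne0\quad(1\le j\le n).
\end{equation}
At such points, longer arcs always equidistribute.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{SY22}}]\label{thm:slow}
Let $\phi$ be $C^k$ near $s$ and ordered regular at $s$. If $s_i\to s$,
$\eps_i\to0$ and $\eps_ie^{t_i}\to\infty$, then
\[
\lim_{i\to\infty}\int f(a_{t_i}u(\phi(s_i+\eps_i\eta))g_ix)\,d\nu(\eta)
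=\int f\,d\mu_{\cl{G_{n_0}x}}.
\]
\end{theorem}

In \cite{SY22} this is proved when $k>n+\limsup r_1(t)/t$, which is slightly
more than \eqref{eq:k} asks.

The last theorem gives the limit at the critical length, whether or not $s$ is
exceptional. Let $e_0,\dots,e_n$ be the standard basis of column vectors, and
let $Q$ and $Q_{n_0}$ be the stabilizers of $e_n$ in $G$ and in $G_{n_0}$. For
$c\ne0$ put
\[
w(c)=\begin{pmatrix}0&&c\\&I_{n-1}\\-c^{-1}&&0\end{pmatrix}\ \text{ if }n_0=n,
\qquad w(c)=u(0,\dots,0,c)\ \text{ if }n_0<n.
\]
With $B$ as in \eqref{eq:B}, set $v=\diag(1,B)$ and $v_0=\diag(I_{n_0+1},B_0)$,
where $B_0$ is the lower right block of $B$ of size $n-n_0$. Set
$x_s=vu(\phi(s))x$.

\begin{theorem}[{\cite[Theorem 1.5]{SY22}}]\label{thm:critical}
Suppose that $r_1(t)-r_n(t)\to\infty$. If $\phi$ is $C^k$ near $s$ and ordered
regular at $s$, then
\[
\lim_{i\to\infty}\int f(a_{t_i}u(\phi(s+e^{-t_i}\eta))x)\,d\nu(\eta)
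=\iint f(v_0^{-1}w(\kappa_n\eta^n)y)\,d\mu_{\cl{Q_{n_0}x_s}}(y)\,d\nu(\eta).
\]
\end{theorem}

Let $H_{n_0}=\diag(n,-n/n_0,\dots,-n/n_0,0,\dots,0)$, with $n_0$ negative
entries. It commutes with $v_0$. For $\eta>0$ the elements $w(c\eta^n)$ and
$\exp((\log\eta)H_{n_0})w(c)$ of $G_{n_0}$ have the same last column, so they
define the same coset of $Q_{n_0}$. Hence the formula above agrees with the one
in \cite{SY22}.

\subsection{The method, earlier work, and organization}
As in \cite{S09,SY22}, we replace $\phi$ by Taylor polynomials on short
intervals and apply Ratner's theorems together with the nondivergence and
linearization theorems. These general results are stated in \S\ref{sec:tools},
and they are the only dynamical facts we quote. They leave a linear problem:
which vectors, in a representation of $G$, stay bounded along the translated
arcs? This is the hard part of \cite{SY22}. It is solved there by ordering the
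weights lexicographically, applying an $\SL(2,\R)$ inequality in one root
subgroup after another, and tracking the cases of equality
\cite[\S2 and Propositions 3.4--3.7]{SY22}. Shin \cite{Shin} adapts the weight
method to products of groups $\mathrm{SO}(n,1)$. Bersudsky, Shah and Xing
\cite{BSX} treat a related problem for a single definable curve by means of
Kempf's instability theory.

We solve the linear problem by induction on $n$. Up to a convergent left factor,
the translated arc lies in $Q=\SL(n,\R)\ltimes\R^n$. Its $\SL(n,\R)$-component
is a translated arc of the same kind, and if $r_1-r_n\to\infty$ this arc is much
longer than the critical length for $\SL(n,\R)$. So the critical case in
dimension $n$ follows from the slow case in dimension $n-1$, and it gives in
turn the slow case in dimension $n$. The same induction identifies the measure
in Theorem~\ref{thm:critical}, without the passage to a covering space and the
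second shearing computation of \cite[\S4]{SY22}.

Several ingredients are due to Shah and Yang, and are proved again here. A
factorization through $Q$ appears in \cite[\S4]{SY22}, where it is used after
the linear problem has been solved; the new point is that it solves that
problem. When $r_1-r_n$ is bounded we use the identity of
\cite[Lemma 2.1]{SY18} and a commutator argument like \cite[Claim 2.3]{SY22}.
The separation of weights and powers of $\eta$ in Corollary~\ref{cor:move}
occurs in \cite[Proposition 3.6]{SY22}, and Lemma~\ref{lem:isolated} follows
\cite[Proposition 6.1]{SY22}.

Section~\ref{sec:linear} contains the induction, and Section~\ref{sec:smooth}
the passage from smooth curves to polynomials. In Section~\ref{sec:limits} we
study limit measures for polynomial curves. Theorems~\ref{thm:fixed} and
\ref{thm:slow} are proved in Section~\ref{sec:slow}, and
Theorems~\ref{thm:countable} and \ref{thm:critical} in
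Section~\ref{sec:critical}.

From now on we assume that $r_j(t)=0$ for $j>n_0$, so that $a_t\in G_{n_0}$.
This is arranged by adding these exponents to $r_1(t)$, which multiplies $a_t$
on the left by an element tending to $e$.

\section{Bounded vectors in linear representations}\label{sec:linear}

\subsection{Notation}
Let $V$ be a finite dimensional real representation of $G$, and let $E_{jl}$,
$0\le j,l\le n$, be the matrix units. For polynomial maps $\R\to V$ of bounded
degree, boundedness and convergence refer to the coefficients. By interpolation,
they can be tested pointwise on any infinite set.

A sequence $a_i=\diag(e^{nt_i},e^{-r_1},\dots,e^{-r_n})$ in $G$, with $r_j$
depending on $i$, has \emph{type $n_0$} if $r_1\ge\dots\ge r_{n_0}\to\infty$ and
$r_j=0$ for $j>n_0$. It is \emph{uniform} if $r_1-r_n$ is bounded, which forces
$n_0=n$, and \emph{non-uniform} if $r_1-r_n\to\infty$. Some subsequence is of
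one of these two kinds.

A \emph{polynomial curve} is a polynomial map $T:\R\to\R^n$ of degree at most
$k$ that is ordered regular at $0$. A polynomial curve $R$ is \emph{normalized}
if $R_j(h)=\kappa_jh^j+O(h^{j+1})$ with $\kappa_j\neq0$ for all $j$. By
\eqref{eq:B}, every $T$ can be written as $T(h)=T(0)+R(h)B$ with $R$ normalized.
For $v=\diag(1,B)$ and $q=vu(T(0))$ we get
\begin{equation}\label{eq:normalize}
a_iu(T(h))=(a_iv^{-1}a_i^{-1})\,a_iu(R(h))\,q .
\end{equation}
The factor in parentheses is bounded, because $r_1\ge\dots\ge r_n$. The matrix
$q$ is upper triangular, so it normalizes $G_{n_0}$.

\subsection{Two matrix computations}
Throughout this section $(a_i)$ has type $n_0$. The first computation is the
usual shearing argument.

\begin{lemma}\label{lem:shear}
Let $T_i\to T$ be polynomial curves, let $e^{-t_i}\le\eps_i\to0$, and put
\begin{equation}\label{eq:Phi}
\Phi_i(\eta)=a_iu(T_i(\eps_i\eta)).
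\end{equation}
There are $\delta_i\to0$ and $\xi\in\R^n$, with $\xi_1\ne0$ and $\xi_j=0$ for
$j>n_0$, such that along a subsequence
\[
\Phi_i(\eta+\delta_i\zeta)\,\Phi_i(\eta)^{-1}\to u(\zeta\xi)
\]
locally uniformly in $\eta,\zeta\in\R$. If $T$ is normalized, then
$u(\R\xi)=\exp(\R E_{01})$.
\end{lemma}

\begin{proof}
Take $\delta_i=\eps_i^{-1}e^{-nt_i-r_1}\le e^{-nt_i}$. By the mean value theorem
the product is $u(y)$ with $y_j=e^{r_j-r_1}\zeta\,(T'(0)_j+o(1))$. Pass to a
subsequence along which each $e^{r_j-r_1}$ converges.
\end{proof}

The second lowers the dimension. Let $n\ge2$, let $\bar G=\SL(n,\R)$ be the
upper left block of $G$, and let $M=\exp(\sum_{j<n}\R E_{nj})$. Thus
$Q=\bar G\ltimes M$. Given a normalized curve $R$, put
\begin{gather*}
\bar a_i=\diag(e^{nt_i-r_n},e^{-r_1},\dots,e^{-r_{n-1}},1),\qquad
\bar R=(R_1,\dots,R_{n-1},0),\\
\bar\Phi_i(\eta)=\bar a_iu(\bar R(e^{-t_i}\eta))\in\bar G.
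\end{gather*}
We regard $\bar R$ as a normalized curve in $\R^{n-1}$. In $\bar G$ the sequence
$(\bar a_i)$ has type $\min(n_0,n-1)$. The part of $G_{n_0}$ is played there by
$Q_{n_0}$ if $n_0<n$, and by $\bar G$ if $n_0=n$. The part of $t_i$ is played by
$\bar t_i=(nt_i-r_n)/(n-1)$. Since $n(t_i-r_n)\ge r_1-r_n$,
\begin{equation}\label{eq:gain}
e^{-t_i}e^{\bar t_i}=e^{(t_i-r_n)/(n-1)}\to\infty
\quad\text{if $(a_i)$ is non-uniform.}
\end{equation}
In that case $\bar\Phi_i$ is the translate of a slowly shrinking arc.

\begin{lemma}\label{lem:factor}
For $\eta$ in a compact subset of $\R\setminus\{0\}$ and $i$ large,
\[
a_iu(R(e^{-t_i}\eta))=w_i(\eta)\,z_i(\eta)\,\bar\Phi_i(\eta),
\]
where $w_i(\eta)\to w(\kappa_n\eta^n)$ uniformly, $z_i(\eta)\in M$, and
$z_i(\eta)=e$ if $n_0<n$. In particular
$z_i(\eta)\bar\Phi_i(\eta)\in Q_{n_0}$.
\end{lemma}

\begin{proof}
Put $y=e^{nt_i}R_n(e^{-t_i}\eta)$, so that $y\to\kappa_n\eta^n$. The matrix
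$a_iu(R(e^{-t_i}\eta))\bar\Phi_i(\eta)^{-1}$ fixes $e_1,\dots,e_{n-1}$, and in
the basis $e_0,e_n$ of the remaining plane it is
\[
\begin{pmatrix}e^{r_n}&y\\0&e^{-r_n}\end{pmatrix}
=\begin{pmatrix}0&y\\-y^{-1}&e^{-r_n}\end{pmatrix}
\begin{pmatrix}1&0\\e^{r_n}y^{-1}&1\end{pmatrix}.
\]
If $n_0<n$, then $r_n=0$, and we take $w_i$ to be the left side. If $n_0=n$,
then $r_n\to\infty$, and we take $w_i$ and $z_i$ to be the two factors on the
right.
\end{proof}

Note that when $n_0=n\ge2$,
\begin{equation}\label{eq:conj}
w(c)^{-1}E_{01}w(c)=c^{-1}E_{n1}.
\end{equation}

\subsection{The main proposition}

\begin{proposition}\label{prop:linear}
Let $T$ be a polynomial curve, $p\in V$ and $\eps_i\ge e^{-t_i}$. Suppose that
the polynomials $\eta\mapsto a_iu(T(\eps_i\eta))p$ are bounded, and put
$P_i(\eta)=a_iu(T(e^{-t_i}\eta))p$.
\begin{enumerate}
\item[(a)] If $P_i(\eta)-P_i(0)\to0$ for all $\eta$, then $G_{n_0}$ fixes $p$.
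This applies in particular when $\eps_ie^{t_i}\to\infty$.
\item[(b)] If $(a_i)$ is non-uniform and $T$ is normalized, then $Q_{n_0}$
fixes $p$.
\item[(c)] For every $\eta$, the vector $\exp(tH_{n_0})u(T(e^{-t}\eta))p$
converges as $t\to\infty$ in $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficient of $\eta^m$ in $P_i$ is $(\eps_ie^{t_i})^{-m}$ times that in the
given polynomial. So $(P_i)$ is bounded, and the second sentence of (a) follows
from the first. By \eqref{eq:normalize} we may assume that $T=R$ is normalized;
for (c), note that $\exp(tH_{n_0})v^{-1}\exp(-tH_{n_0})$ converges. We may also
assume that $(a_i)$ is uniform or non-uniform. We use induction on $n$. For
$n=1$ only the uniform case occurs.

\smallskip
\emph{Step 1: the uniform case.}
Let $\Delta(h)=\diag(h^n,h^{-1},\dots,h^{-1})$. After removing a bounded left
factor, $a_i=\Delta(e^{t_i})$. Write the row vector $(1,R(h))$ as
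$\sum_m\tau_mh^m$. The rows $\tau_0,\dots,\tau_n$ are linearly independent, so
we can define a matrix $Z$ by $\tau_0Z=0$ and $\tau_mZ=\tau_{m-1}$ for
$1\le m\le n$. It is nilpotent with one Jordan block, and
$(1,R(h))(I-h^{-1}Z)=O(h^n)$. Hence
\[
\Xi(h)=\Delta(h)^{-1}u(R(h))(I-h^{-1}Z)
\]
is a polynomial in $h$ with values in $G$. Rows $1,\dots,n$ of $\Xi(0)$ are
those of $-Z$. For $h=e^{-t}\eta\ne0$ we have
\begin{equation}\label{eq:uniform}
\Delta(e^t)u(R(h))=\Delta(\eta)\,\Xi(h)\,(I-h^{-1}Z)^{-1}.
\end{equation}
Taking $\eta=1$, we see that the polynomial $z\mapsto(I-zZ)^{-1}p$ is bounded
along $z=e^{t_i}$. It is therefore constant. Since
$\log(I-zZ)^{-1}=\sum_jz^jZ^j/j$, each matrix $Z^j$, $1\le j\le n$, viewed in
$\Lie(G)$, annihilates $p$. By \eqref{eq:uniform},
\[
\Delta(e^t)u(R(e^{-t}\eta))p\to\Delta(\eta)p'\quad(\eta\ne0),
\qquad\text{where } p'=\Xi(0)p.
\]
This proves (c).

Under the hypothesis of (a) this limit does not depend on $\eta$, so $H_n$
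annihilates $p'$. So does each matrix $Y^j$, where $Y=\Xi(0)Z\,\Xi(0)^{-1}$. As
$\Xi(0)$ maps $\ker Z$ into $\R e_0$, we have
$\ker Y=\operatorname{im}Y^n=\R e_0$. Thus $[H_n,Y^j]=(n+1)E_{00}Y^j$. The $n$
matrices $E_{00}Y^j$ are linearly independent, because $E_{00}Y^n\ne0$ and
$Y^{n+1}=0$. So they span $\sum_{j\ge1}\R E_{0j}$, and $p'$ is annihilated by
$H_n,E_{01},\dots,E_{0n}$. The same is true of each nonzero weight component of
$p'$. Its weight $\lambda$ satisfies $\lambda(E_{00}-E_{jj})\ge0$ for all $j$,
by the representation theory of $\mathfrak{sl}_2$, and these numbers add up to
$\lambda(H_n)=0$. Hence they vanish, and the component is also annihilated by
every $E_{j0}$. So $G$ fixes $p'$, and therefore $p$.

\smallskip
\emph{Step 2: proof of \textup{(b)}.}
Pass to a subsequence with $P_i\to P$. By Lemma~\ref{lem:factor},
\begin{equation}\label{eq:Qlimit}
z_i(\eta)\bar\Phi_i(\eta)p\to w(\kappa_n\eta^n)^{-1}P(\eta)\qquad(\eta\ne0).
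\end{equation}
If $n_0<n$, then $z_i=e$. By \eqref{eq:gain}, part (a) for $\bar G$ applies and
shows that $Q_{n_0}$ fixes $p$.

Let $n_0=n$ and $p\neq0$. Since $P_i(\eta+\delta_i\zeta)\to P(\eta)$,
Lemma~\ref{lem:shear} gives $E_{01}P(\eta)=0$. By \eqref{eq:conj}, $E_{n1}$
annihilates the limit in \eqref{eq:Qlimit}. Grade $V$ by the eigenvalues of
$\diag(-1,\dots,-1,n)$. The group $\bar G$ preserves degrees, and each $E_{nj}$
with $j<n$ raises them by $n+1$. If $\bar p$ is the nonzero component of $p$ of
lowest degree, then
\[
z_i(\eta)\bar\Phi_i(\eta)p=\bar\Phi_i(\eta)\bar p+(\text{terms of higher degree}).
\]
So the polynomials $\bar\Phi_i(\eta)\bar p$ are bounded. By \eqref{eq:gain} and
part (a) for $\bar G$, the group $\bar G$ fixes $\bar p$. Hence $\bar p$ is the
lowest component of the limit in \eqref{eq:Qlimit}, and so $E_{n1}\bar p=0$. The
groups $\bar G$ and $\exp(\R E_{n1})$ generate $Q$, so $Q$ fixes $\bar p$. Now
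$a_iu(R(e^{-t_i}\eta))\bar p=w_i(\eta)\bar p$ is bounded, and we may repeat the
argument with $p-\bar p$, which has fewer components. Thus $Q$ fixes $p$.

\smallskip
\emph{Step 3: \textup{(a)} and \textup{(c)} in the non-uniform case.}
By (b) and Lemma~\ref{lem:factor}, $P_i(\eta)\to w(\kappa_n\eta^n)p$ for
$\eta\ne0$. The lemma applies equally to $\exp(tH_{n_0})$ along any sequence
$t\to\infty$, which gives (c). Under the hypothesis of (a), the vector $p$ is
fixed by $Q_{n_0}$ and by $w(\kappa_n)^{-1}w(\kappa_n\eta^n)$ for all $\eta>0$.
If $n_0<n$, these elements generate $G_{n_0}$. If $n_0=n$, the second element is
$\diag(\eta^{-n},1,\dots,1,\eta^n)$, so $p$ is fixed by all lower triangular
matrices in $G$ with positive diagonal. A lowest weight vector of weight zero is
fixed by $G$.
\end{proof}

\subsection{Varying the curve and the vector}

\begin{corollary}\label{cor:move}
Let $\Phi_i$ be as in Lemma~\ref{lem:shear}, and let $J$ be a compact interval
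of positive length.
\begin{enumerate}
\item[(a)] There is $c>0$ such that
$\sup_{\eta\in J}\|\Phi_i(\eta)p\|\ge c\|p\|$ for all $i$ and all $p\in V$.
\item[(b)] If $p_i\to p$ and the polynomials $\Phi_i(\eta)p_i$ are bounded, then
so are the polynomials $a_iu(T(\eps_i\eta))p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a basis $(b_l)$ of $V$ with $ab_l=\chi_l(a)b_l$ for diagonal $a$, and
write $u(T(h))p=\sum_{l,m}c_{lm}(T,p)h^mb_l$. The $c_{lm}$ are finitely many
continuous functions. So if $p_i\to p$, then
$|c_{lm}(T,p)|\le2|c_{lm}(T_i,p_i)|$ for all $l,m$ once $i$ is large. Multiply
by $\chi_l(a_i)\eps_i^m$. We find that each coefficient of
$a_iu(T(\eps_i\eta))p$ is, in absolute value, at most twice the corresponding
coefficient of $\Phi_i(\eta)p_i$. This proves (b).

If (a) fails, then along a subsequence there are unit vectors $p_i\to p$ such
that the polynomials $\Phi_i(\eta)p_i$ tend to $0$. By the same comparison
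$a_iu(T(\eps_i\eta))p\to0$, and Proposition~\ref{prop:linear}(a) shows that
$G_{n_0}$ fixes $p$. This is absurd, since $a_iu(\R^n)\subset G_{n_0}$.
\end{proof}

\section{From smooth curves to polynomial curves}\label{sec:smooth}

Let $\cJ$ be the open set of points at which $\phi$ is ordered regular.

\begin{lemma}\label{lem:regular}
If $\phi$ is $C^k$ and $k$-nondegenerate, then $(0,1)\setminus\cJ$ has no
accumulation point in $(0,1)$. In particular it is countable.
\end{lemma}

\begin{proof}
Fix $s$ and $j\le n$. By nondegeneracy, an invertible linear substitution turns
the first $j$ coordinates of $\phi$ into functions $f_1,\dots,f_j$ with
$f_l(s+h)-f_l(s)=h^{m_l}+o(h^{m_l})$, where $1\le m_1<\dots<m_j\le k$. For
$1\le b\le j$,
\[
h^{b-m_l}f_l^{(b)}(s+h)\to m_l(m_l-1)\cdots(m_l-b+1)\qquad(h\to0).
\]
This is Taylor's formula if $b\le m_l$, and it follows from the continuity of
$f_l^{(b)}$ if $b>m_l$. The matrix of these limits has determinant
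$\prod_lm_l\prod_{l<l'}(m_{l'}-m_l)\ne0$. So the $j$th leading minor is nonzero
at $s+h$ for all small $h\ne0$.
\end{proof}

Let $T_s(h)=\sum_{m=0}^k\phi^{(m)}(s)h^m/m!$. For $s\in\cJ$ this is a polynomial
curve, and it depends continuously on $s$.

\begin{lemma}\label{lem:taylor}
Let $\phi$ be $C^k$ near a compact set $K$, and assume \eqref{eq:k}. There are
$\alpha_t\to\infty$ with $\alpha_te^{-t}\to0$ such that
\[
a_tu(\phi(s+h))\,\bigl(a_tu(T_s(h))\bigr)^{-1}\to e\qquad(t\to\infty),
\]
uniformly for $s\in K$ and $|h|\le\alpha_te^{-t}$.
\end{lemma}

\begin{proof}
Let $\omega$ be the modulus of continuity of $\phi^{(k)}$ on a compact
neighbourhood of $K$. The product is $u(y)$, where
\[
\|y\|\le e^{nt+r_1(t)}\|\phi(s+h)-T_s(h)\|=O\bigl((e^t|h|)^k\omega(|h|)\bigr).
\]
Take $\alpha_t=\min\{e^{t/2},\omega(e^{-t/2})^{-1/(2k)}\}$.
\end{proof}

As $f$ is uniformly continuous, the lemma lets us replace $\phi(s+h)$ by
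$T_s(h)$ in averages over this range of $h$.

\section{Limit measures for polynomial curves}\label{sec:limits}

\subsection{General results on unipotent flows}\label{sec:tools}
We may assume that $L$ is connected, that $G\to L$ is nontrivial, and, after
conjugating $\Lambda$, that $x=e\Lambda$. Since $\Lambda$ is countable, a
connected Lie subgroup $H_1$ and a closed subgroup $H_2$ satisfy
\begin{equation}\label{eq:incl}
H_1x\subset H_2x\ \Longrightarrow\ H_1\subset H_2 .
\end{equation}

Let $\cH$ consist of the closed connected subgroups $F\subset L$ such that $Fx$
is closed and carries an $F$-invariant probability measure $\lambda_F$, which is
ergodic for the group generated by the $\Ad_L$-unipotent one-parameter subgroups
of $F$. Let $V=\bigwedge\Lie(L)$. For $F\in\cH$ choose
$0\ne p_F\in\bigwedge^{\dim F}\Lie(F)$. For a nontrivial $\Ad_L$-unipotent
one-parameter subgroup $U$ put
\begin{gather*}
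N(U,F)=\{g\in L:g^{-1}Ug\subset F\},\qquad
S(U,F)=\bigcup_{F'\in\cH,\ F'\subsetneq F}N(U,F'),\\
\cA=\{p\in V:p\wedge\Lie(U)=0\}.
\end{gather*}
Then $g\in N(U,F)$ if and only if $gp_F\in\cA$. A map $\Theta:\R\to L$ has
\emph{degree at most $m$} if it is continuous and the entries of
$\Ad\,\Theta(\eta)$ are polynomials of degree at most $m$. Below, $J$ is a
compact interval of positive length $|J|$.

\begin{enumerate}
\item[(A)] \emph{Ratner's theorems} \cite{R1,R2}; see also \cite{S91}. The set
$\cH$ is countable. If $W$ is generated by $\Ad_L$-unipotent one-parameter
subgroups, then $\cl{Wx}=Hx$ for some $H\in\cH$ containing $W$. The sets
$N(U,F)$ cover $L$. For $g\in N(U,F)\setminus S(U,F)$, the orbit $Ugx$ is
uniformly distributed with respect to $g\lambda_F$.

\item[(B)] \emph{Discreteness} \cite[Theorem 3.4]{DM}. For $F\in\cH$, the set
$\Lambda p_F$ is closed and discrete in $V$.

\item[(C)] \emph{Nondivergence} \cite[Theorem 2.2]{S96}. There is a set
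$\Sigma\subset V$, bounded away from $0$, with the following property. Given $m$
and $\beta,\delta>0$, there is a compact $K\subset L/\Lambda$ such that for
every $\Theta$ of degree at most $m$ and every $J$, either
$\sup_J\|\Theta(\eta)p\|<\beta$ for some $p\in\Sigma$, or
$|\{\eta\in J:\Theta(\eta)x\in K\}|\ge(1-\delta)|J|$.

\item[(D)] \emph{Linearization} \cite[\S4]{S96}, after \cite{DM}. Given
$F\in\cH$, $m$, $\delta>0$ and a compact $C\subset N(U,F)\setminus S(U,F)$,
there is a compact $D\subset\cA$ with the following property. For every
neighbourhood $\Psi$ of $D$ in $V$ there is a neighbourhood $\Omega$ of $Cx$
such that for every $\Theta$ of degree at most $m$ and every $J$, either
$\Theta(J)\gamma p_F\subset\Psi$ for some $\gamma\in\Lambda$, or
$|\{\eta\in J:\Theta(\eta)x\in\Omega\}|\le\delta|J|$.
\end{enumerate}

We record two consequences. By (A) and dominated convergence, a $U$-invariant
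probability measure $\theta$ with $\theta(N(U,F)x)=1$ and $\theta(S(U,F)x)=0$
satisfies
\begin{equation}\label{eq:ergodic}
\theta=\int g\lambda_F\,d\theta(gx)\qquad(g\in N(U,F)).
\end{equation}
By (B), the orbit of $x$ under the stabilizer of $p_F$ is closed. So by
\eqref{eq:incl}, for $W$ and $H$ as in (A),
\begin{equation}\label{eq:normal}
W\text{ fixes }p_F\ \Longrightarrow\ H\text{ fixes }p_F\text{ and normalizes }F.
\end{equation}

\subsection{Limits of translated arcs}
Let $\Phi_i$ be as in Lemma~\ref{lem:shear}, let $(g_i)$ satisfy \eqref{eq:g},
and let $\mu_i$ be the distribution of $\Phi_i(\eta)g_ix$ for $\eta$ uniform in
$J$.

\begin{proposition}\label{prop:limit}
The sequence $(\mu_i)$ is tight. Every subsequence has a further subsequence
along which the following hold, with $U=u(\R\xi)$ as in Lemma~\ref{lem:shear}.
\begin{enumerate}
\item[(a)] $\mu_i$ converges to a $U$-invariant probability measure $\mu$.
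\item[(b)] There is $F\in\cH$, of least dimension subject to $\mu(N(U,F)x)>0$,
such that $\Phi_i(\eta)g_ip_F$ converges to a point of $\cA$ for each
$\eta\in J$. Moreover $\mu(S(U,F)x)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $\Phi_i(\eta)g_i$ have bounded degree. Corollary~\ref{cor:move}(a)
excludes the first alternative in (C) for small $\beta$, and tightness follows.
By Lemma~\ref{lem:shear}, translating $\mu_i$ by $u(\zeta\xi)$ has
asymptotically the same effect as shifting $J$ by $\delta_i\zeta\to0$. This
gives (a).

By (A) we can choose $F$ of least dimension with $\mu(N(U,F)x)>0$, and then
$\mu(S(U,F)x)=0$. Take a compact $C\subset N(U,F)\setminus S(U,F)$ with
$\mu(Cx)>0$, and apply (D) with $\delta=\mu(Cx)/2$. For each $\Omega$, the
second alternative fails for large $i$. So along a subsequence there are
$\gamma_i\in\Lambda$ such that $\Phi_i(J)g_i\gamma_ip_F$ lies in neighbourhoods
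shrinking to $D$. By Corollary~\ref{cor:move}(a) the vectors $\gamma_ip_F$ are
bounded, and by (B) we may assume that they all equal $\gamma p_F$. Replace $F$
by $\gamma F\gamma^{-1}$, which changes neither $N(U,F)x$ nor $S(U,F)x$. The
polynomials $\Phi_i(\eta)g_ip_F$ are now bounded, and a subsequence converges as
required.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
If $\mu_i$ does not converge to $\mu_{\cl{G_{n_0}x}}$, then there is $F\in\cH$
such that $G_{n_0}$ does not fix $p_F$, and the polynomials
$a_iu(T(\eps_i\eta))p_F$ are bounded along a subsequence. Consequently
$\mu_i\to\mu_{\cl{G_{n_0}x}}$ whenever $\eps_ie^{t_i}\to\infty$.
\end{proposition}

\begin{proof}
Write $\cl{G_{n_0}x}=Hx$ with $H\in\cH$. Take $\mu\ne\lambda_H$ and $F$ as in
Proposition~\ref{prop:limit}. The boundedness is Corollary~\ref{cor:move}(b).

Suppose that $G_{n_0}$ fixes $p_F$. By \eqref{eq:normal}, so does $H$. By
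\eqref{eq:g} and \eqref{eq:incl}, $g_i^{-1}G_{n_0}g_i\subset H$. Hence
$\Phi_i(\eta)g_ip_F=g_ip_F\to p_F$, so $p_F\in\cA$ and $U\subset F$. Now $U$ is
a nontrivial one-parameter subgroup of $\SL(n_0+1,\R)$, so its normal closure in
$G_{n_0}$ is $G_{n_0}$. As $G_{n_0}$ normalizes $F$, we get $G_{n_0}\subset F$,
and then $H\subset F$ by \eqref{eq:incl}. On the other hand, \eqref{eq:g} shows
that $\mu$ is carried by $Hx\subset N(U,H)x$. The minimality of $\dim F$ forces
$F=H$, and \eqref{eq:ergodic} gives $\mu=\lambda_H$, a contradiction.

The last assertion follows from Proposition~\ref{prop:linear}(a).
\end{proof}

\section{Slowly shrinking arcs and fixed arcs}\label{sec:slow}

From now on $a_i=a_{t_i}$. Step functions are dense in $L^1$, so in all four
theorems we may take $\nu$ or $\sigma$ to be the uniform measure on a compact
interval, chosen to avoid any given closed null set.

\begin{proposition}\label{prop:slow}
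Let $K\subset\cJ$ be a compact interval near which $\phi$ is $C^k$. If
$I_i\subset K$ are intervals with $e^{t_i}|I_i|\to\infty$, then
\[
\frac1{|I_i|}\int_{I_i}f(a_iu(\phi(s))g_ix)\,ds\to\int f\,d\mu_{\cl{G_{n_0}x}}.
\]
\end{proposition}

\begin{proof}
Cut $I_i$ into the least possible number of equal pieces of length
$\eps_i\le\alpha_{t_i}e^{-t_i}$, with $\alpha_t$ from Lemma~\ref{lem:taylor}.
Then $\eps_i\to0$ and $\eps_ie^{t_i}\to\infty$. Suppose that, along a
subsequence, the average over $I_i$ stays a fixed distance from the proposed
limit. Then so does the average over one of the pieces $[s_i,s_i+\eps_i]$, and
we may assume that $s_i\to s\in K$. By Lemma~\ref{lem:taylor}, this contradicts
Proposition~\ref{prop:dichotomy} for $T_i=T_{s_i}$ and $J=[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fixed} and \ref{thm:slow}]
For the first, Lemma~\ref{lem:regular} lets us take $\sigma$ uniform on a
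compact interval $K\subset\cJ$; put $I_i=K$. For the second, take $\nu$ uniform
on $J$ and put $I_i=s_i+\eps_iJ$.
\end{proof}

\section{Arcs of critical length}\label{sec:critical}

\subsection{The exceptional set is countable}
For $p\in V$, let $E(p)$ be the set of $s\in\cJ$ such that
$\exp(tH_{n_0})u(T_s(e^{-t}\eta))p$ converges as $t\to\infty$, for every $\eta$.

\begin{lemma}\label{lem:isolated}
If $G_{n_0}$ does not fix $p$, then every point of $E(p)$ is isolated.
\end{lemma}

\begin{proof}
Suppose that $s_j\to s$ in $E(p)$ with $s_j\ne s$. We may assume that all
$s_j-s$ have the same sign. Let $P(\eta)$ be the limit at $s$ in the definition
of $E(p)$; it is a polynomial. Taking $\eta=0$ at $s_j$ shows that
$u(\phi(s_j))p$ lies in the sum of the eigenspaces of $H_{n_0}$ with nonpositive
eigenvalues. On this subspace $\exp(tH_{n_0})$ converges to the projection
$\pi_0$ onto $\ker H_{n_0}$.

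Given $\eta$ with the sign of $s_j-s$, define $t'_j\to\infty$ by
$s_j=s+e^{-t'_j}\eta$. Since $r_1(t)\ge nt/n_0$, condition \eqref{eq:k} gives
$k\ge n+n/n_0$, so Lemma~\ref{lem:taylor} applies to the family
$\exp(tH_{n_0})$. Hence
\[
P(\eta)=\lim_j\exp(t'_jH_{n_0})u(\phi(s_j))p=\pi_0(u(\phi(s))p).
\]
So $P$ is constant, and Proposition~\ref{prop:linear}(a) shows that $G_{n_0}$
fixes $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Let $E_x$ be the union of $(0,1)\setminus\cJ$ and of the sets $E(p_F)$, where
$F\in\cH$ and $G_{n_0}$ does not fix $p_F$. It is countable by (A) and
Lemmas~\ref{lem:regular} and \ref{lem:isolated}. Suppose that the conclusion
fails for some $s_i\to s\in\cJ$ and for $\nu$ uniform on $J$. Use
Lemma~\ref{lem:taylor}, and apply Proposition~\ref{prop:dichotomy} with
$T_i=T_{s_i}$ and $\eps_i=e^{-t_i}$. We obtain $F\in\cH$ such that $G_{n_0}$
does not fix $p_F$, and $a_iu(T_s(e^{-t_i}\eta))p_F$ is bounded along a
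subsequence. By Proposition~\ref{prop:linear}(c), $s\in E(p_F)\subset E_x$.
\end{proof}

\subsection{The limit at an ordered regular point}

\begin{proposition}\label{prop:critical}
Let $(a_i)$ be non-uniform, $R$ a normalized curve, and
$J\subset\R\setminus\{0\}$. For $\eta$ uniform in $J$, the distribution of
$a_iu(R(e^{-t_i}\eta))x$ converges to
$|J|^{-1}\int_Jw(\kappa_n\eta^n)\mu_{\cl{Q_{n_0}x}}\,d\eta$.
\end{proposition}

\begin{proof}
Write $\cl{Q_{n_0}x}=Hx$ with $H\in\cH$, and $w_\eta=w(\kappa_n\eta^n)$. By
Lemma~\ref{lem:factor} and Proposition~\ref{prop:limit}, the distributions of
$(\eta,z_i(\eta)\bar\Phi_i(\eta)x)$ on $J\times Hx$ are tight. Pass to a
convergent subsequence, and disintegrate its limit over $J$ into probability
measures $\theta_\eta$ on $Hx$. For each subinterval $J'$, the distribution of
$a_iu(R(e^{-t_i}\eta))x$, $\eta\in J'$, then converges to
\begin{equation}\label{eq:J}
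|J'|^{-1}\int_{J'}w_\eta\theta_\eta\,d\eta .
\end{equation}
We must show that $\theta_\eta=\lambda_H$ for almost all $\eta$.

If $n_0<n$, then $z_i=e$. By \eqref{eq:gain} and
Proposition~\ref{prop:dichotomy} for $\bar G$, the average of $\theta_\eta$ over
every $J'$ is $\lambda_H$, and we are done.

Let $n_0=n$, and put $U=\exp(\R E_{01})$ and $U'=\exp(\R E_{n1})$. Thus
$U'=w_\eta^{-1}Uw_\eta$ by \eqref{eq:conj}. Every measure \eqref{eq:J} is
$U$-invariant, so almost every $\theta_\eta$ is $U'$-invariant. Take $F$ from
Proposition~\ref{prop:limit}, applied to $J$ with $g_i=e$. By
Proposition~\ref{prop:linear}(b), $Q$ fixes $p_F$, so $H$ normalizes $F$ by
\eqref{eq:normal}. Also
$w_\eta p_F=\lim a_iu(R(e^{-t_i}\eta))p_F\in\cA$, that is, $U'\subset F$.
Conjugating by $\bar G$ gives $M\subset F$, and conjugating by $H$ gives
$H\subset N(U',F)$. Since $w_\eta S(U',F)=S(U,F)$, we have
$\theta_\eta(S(U',F)x)=0$ for almost all $\eta$. For such $\eta$,
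\eqref{eq:ergodic} yields
\[
\theta_\eta=\int g\lambda_F\,d\theta_\eta(gx)\qquad(g\in H).
\]
As $\theta_\eta$ is carried by $Hx$, this shows that $Fx\subset Hx$, so
$F\subset H$.

The image $\bar\Lambda$ of $H\cap\Lambda$ in $\bar H=H/F$ is a lattice, because
$Fx$ is closed. The fibres of $Hx\to\bar H/\bar\Lambda$ are the orbits $gFx$.
Both $\theta_\eta$ and $\lambda_H$ are averages of the fibre measures
$g\lambda_F$, so it suffices to show that they have the same image. Let $\bar x$
be the image of $x$. Since $M\subset F$, the point $z_i(\eta)\bar\Phi_i(\eta)x$
maps to $\bar\Phi_i(\eta)\bar x$, and $\bar G\bar x$ is dense in
$\bar H/\bar\Lambda$. Apply Proposition~\ref{prop:dichotomy} to
$\bar G\to\bar H$, again using \eqref{eq:gain}. It shows that the image of
$\theta_\eta$ averages to the Haar measure over every $J'$. Hence it is the Haar
measure for almost all $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
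Take $\nu$ uniform on $J\subset\R\setminus\{0\}$. It is enough to find the
stated limit along a subsequence of any given subsequence. So we may assume that
$a_iva_i^{-1}$ converges. Its limit has the form $v'v_0$, where
$v'=\diag(1,B',I_{n-n_0})$ with $B'$ unipotent, and $v'$ commutes with $v_0$.
Combine Lemma~\ref{lem:taylor}, the identity \eqref{eq:normalize} for $T=T_s$,
and Proposition~\ref{prop:critical} at the point $x_s$. The translated measures
converge to
\[
\int v_0^{-1}v'^{-1}w(\kappa_n\eta^n)\,\mu_{\cl{Q_{n_0}x_s}}\,d\nu(\eta).
\]
Finally, $v'\in G_{n_0}$ fixes the last column of $w(c)$. Hence
$v'^{-1}w(c)\in w(c)Q_{n_0}$, and the factor $v'^{-1}$ can be dropped.
\end{proof}

\end{document}
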